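\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{fact}[definition]{Fact}
\newcommand{\exrb}{\mathrm{ex}_{\mathrm{rb}}}

\begin{document}
\title{\bf\Large A rainbow Tur\'an Theorem for large complete graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $r\ge 1000$ and every $n$, we prove that $\binom r2$ graphs on a common set of $n$ vertices, each with more edges than the Tur\'an graph $T(n,r-1)$, contain a copy of $K_r$ that takes one edge from each graph. This answers, for all but finitely many $r$, a question of Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano, and \v{S}\'amal, who showed that the statement is false for $r=3$. The cases $4\le r<1000$ remain open.

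We also determine the extremal systems, and we show that the Tur\'an bound is needed only on average, as long as no graph is too sparse. The proof adapts the boundedness and smoothness method of Hou, Li, Liu, Yuan, and Zhang. As an application, we obtain the exact rainbow threshold for linearly many vertex-disjoint copies of $K_r$.

\medskip
\textbf{Keywords:} Tur\'an's Theorem, graph systems, rainbow cliques, boundedness, smoothness.
\end{abstract}

\section{Introduction}\label{SEC:Intro}
\subsection{Motivation}
Fix a finite set $V$. A \textbf{system} on $V$ is a sequence $(G_1,\ldots,G_k)$ of graphs with vertex set $V$. The graphs may overlap or coincide, and their indices are called \textbf{colors}. We write $|G|$ for the number of edges of a graph $G$. A copy of a graph $F$ on vertices of $V$ is \textbf{rainbow} if its edges can be given distinct colors so that an edge of color $i$ belongs to $G_i$.

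The following question contains the ordinary Tur\'an problem as the case in which all the graphs coincide.
\begin{align*}
\textit{How many edges must the graphs of a system have in order to force a rainbow copy of $F$?}
\end{align*}

Let $T(n,q)$ be the complete $q$-partite graph on $n$ vertices with parts as equal as possible, and let $t(n,q):=|T(n,q)|$. By Tur\'an's Theorem~\cite{Turan41}, $T(n,r-1)$ is the unique largest $K_r$-free graph on $n$ vertices. Keevash, Saks, Sudakov, and Verstra\"ete answered the question for complete graphs when a system is measured by its total number of edges.

\begin{theorem}[Keevash--Saks--Sudakov--Verstra\"ete~\cite{KSSV04}]\label{THM:KSSV}
Suppose that $r\ge3$, $k\ge\binom r2$, and $n$ is sufficiently large. The maximum of $\sum_{i=1}^k|G_i|$ over $n$-vertex systems with no rainbow $K_r$ is
\begin{align*}
\left(\binom r2-1\right)\binom n2\quad\text{if } k<\frac{r^2-1}{2},
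\qquad\text{and}\qquad
k\cdot t(n,r-1)\quad\text{if } k\ge\frac{r^2-1}{2}.
\end{align*}
\end{theorem}

See~\cite{CKLLS24,LMZ} for color-critical graphs and~\cite{CGZ26} for hypergraphs.

The smallest possible number of colors, $k=\binom r2$, falls in the first case of Theorem~\ref{THM:KSSV}, where the maximum is attained by leaving one graph empty. So for this number of colors it is natural to bound each graph separately. Let $\exrb(n,F)$ be the maximum of $\min_i|G_i|$ over all $n$-vertex systems of exactly $|F|$ graphs with no rainbow $F$. Taking all graphs equal gives $\exrb(n,K_r)\ge t(n,r-1)$. For triangles, this bound is not even asymptotically correct.

\begin{theorem}[Aharoni--DeVos--Gonz\'alez Hermosillo de la Maza--Montejano--\v{S}\'amal~\cite{ADGMS20}]\label{THM:triangle}
We have $\exrb(n,K_3)=(\delta_3+o(1))n^2$, where $\delta_3=\frac{26-2\sqrt7}{81}\approx0.2557$.
\end{theorem}

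The same authors asked what happens for larger complete graphs.

\begin{problem}[\cite{ADGMS20}]\label{PROB:main}
For each $r$, determine the infimum $\delta_r$ of the numbers $\delta$ such that every system of $\binom r2$ graphs on $n$ vertices, each with at least $\delta n^2$ edges, contains a rainbow $K_r$.
\end{problem}

Later work treated triangles with unequal densities~\cite{FMR24}, the path with three edges~\cite{BG24}, and trees~\cite{IKLS25}; see also the survey~\cite{SWW24}. To the best of our knowledge, $\delta_r$ was not known for any $r\ge4$.

The purpose of this paper is to solve Problem~\ref{PROB:main} for all $r\ge1000$, in an exact form valid for every $n$.

\subsection{Main results}
Our main result says that the behavior in Theorem~\ref{THM:triangle} does not occur for large complete graphs.

\begin{theorem}\label{THM:main}
Let $r\ge1000$ and $n\ge r$ be integers, and let $h:=\binom r2$. Suppose that a system $(G_1,\ldots,G_h)$ on $n$ vertices satisfies
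\begin{align*}
|G_i|\ge t(n,r-1)\quad\text{for all } i\in[h].
\end{align*}
Then either it contains a rainbow $K_r$, or $G_1=\cdots=G_h$ is a copy of $T(n,r-1)$. In particular,
\begin{align*}
\exrb(n,K_r)=t(n,r-1)\quad\text{and}\quad\delta_r=\frac{r-2}{2(r-1)}.
\end{align*}
\end{theorem}

We deduce Theorem~\ref{THM:main} from the following stronger statement, in which the density required of a single graph does not depend on $r$.

\begin{theorem}\label{THM:average}
Let $r\ge1000$ and $n\ge r$ be integers, and let $h:=\binom r2$. Suppose that a system $(G_1,\ldots,G_h)$ on $n$ vertices satisfies
\begin{enumerate}[label=(\alph*)]
\item\label{it:sum} $\sum_{i=1}^h|G_i|\ge h\cdot t(n,r-1)$, and
\item\label{it:each} $|G_i|\ge\binom n2-2^{-10}n^2$ for all $i\in[h]$.
\end{enumerate}
Then either it contains a rainbow $K_r$, or $G_1=\cdots=G_h$ is a copy of $T(n,r-1)$.
\end{theorem}

\textbf{Remark.}
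Some assumption of type~\ref{it:each} is necessary. For large $n$, the system formed by $h-1$ complete graphs and one empty graph satisfies~\ref{it:sum} and has no rainbow $K_r$. We have not optimized the constants $1000$ and $2^{-10}$.

\subsection{Boundedness and smoothness}\label{SUBSEC:bounded}
Our approach comes from the work of Hou, Li, Liu, Yuan, and Zhang~\cite{HLLYZ23} on the Tur\'an number of many disjoint copies of a hypergraph $F$. They isolate two properties. \emph{Boundedness} says that a vertex of unusually large degree in a nearly extremal hypergraph forces a copy of $F$. \emph{Smoothness} controls the increments of the Tur\'an function. When all degrees are bounded, one can destroy every copy of $F$ by deleting vertices. Smoothness then shows that so few edges were lost that the remainder is too dense to be $F$-free.

We follow this plan with a relaxation of a rainbow clique in the role of $F$. From now on, fix
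\begin{align*}
r\ge1000,\qquad q:=r-1,\qquad h:=\binom r2=\frac{qr}{2},\qquad f(n):=\binom n2-t(n,q).
\end{align*}
It is convenient to count missing edges. Given a system $(G_1,\ldots,G_h)$ on $V$, a pair $e\in\binom V2$, a vertex $v$, and a set $S\subset V$, let
\begin{align*}
\mu(e):=|\{i\in[h]\colon e\notin G_i\}|,\qquad
\mu(v,S):=\sum_{u\in S\setminus\{v\}}\mu(uv),\qquad
\mu(S):=\sum_{e\in\binom S2}\mu(e).
\end{align*}
Thus a vertex $v$ has small total degree when $\mu(v,V)$ is large, and assumption~\ref{it:sum} reads $\mu(V)\le hf(n)$.

\begin{definition}[\textbf{Near-cliques}]\label{DEF:near}
A sequence $v_1,\ldots,v_p$ of $p\le r$ distinct vertices is \textbf{greedy} if
\begin{align*}
\mu\left(v_{j+1},\{v_1,\ldots,v_j\}\right)\le\frac{jh}{q}\quad\text{for all } 1\le j<p,
\end{align*}
with strict inequality when $j=q$. A \textbf{near-clique} is the vertex set of a greedy sequence of length $r$.
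\end{definition}

Choosing vertices greedily by their total weight to the earlier ones is an idea from~\cite{KSSV04}, used also in~\cite{CKLLS24}. A near-clique need not span a rainbow $K_r$, since a few colors may be absent from it altogether.

Sets without near-cliques obey the Tur\'an bound.

\begin{theorem}\label{THM:no-near}
If $U\subset V$ contains no near-clique, then $\mu(U)\ge hf(|U|)$. Equality holds only if $G_1[U]=\cdots=G_h[U]$ is a copy of $T(|U|,q)$.
\end{theorem}

The next result is our form of boundedness. If a large set contains a near-clique and all its degrees are high, then there is a rainbow $K_r$.

\begin{theorem}\label{THM:bounded}
Suppose that a system $(G_1,\ldots,G_h)$ on an $n$-set $V$ has no rainbow $K_r$, and that each $G_i$ misses at most $2^{-10}n^2$ pairs. If $U\subset V$ contains a near-clique, then some $v\in U$ satisfies
\begin{align*}
\mu(v,U)\ge\frac{1.7h}{r}\left(|U|-\frac{2n}{9}\right).
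\end{align*}
\end{theorem}

For comparison, the corresponding quantity for $h$ identical Tur\'an graphs on $U$ is about $h|U|/q$. So the first deletions gain a constant factor, and this gain pays for the later deletions, about which Theorem~\ref{THM:bounded} says little. Degree sums of cliques just above the Tur\'an threshold are a classical topic; see~\cite{EL85,Fan88} for triangles.

Section~\ref{SEC:Applications} contains two applications. In Section~\ref{SEC:main} we derive Theorems~\ref{THM:main} and~\ref{THM:average} from Theorems~\ref{THM:no-near} and~\ref{THM:bounded}, which are proved in Section~\ref{SEC:near}. Section~\ref{SEC:disjoint} proves the second application. The only outside results that we use are Hall's Theorem and the fact that $K_{2m}$ decomposes into perfect matchings.

\section{Applications}\label{SEC:Applications}
\subsection{Cliques with prescribed color counts}
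Applying Theorem~\ref{THM:main} to the system in which $G_i$ is repeated $m_i$ times gives the following result.

\begin{corollary}\label{CORO:counts}
Let $r\ge1000$, and let $m_1,\ldots,m_k$ be positive integers with sum $\binom r2$. Suppose that $G_1,\ldots,G_k$ are graphs on the same $n$ vertices, each with more than $t(n,r-1)$ edges. Then there is a copy of $K_r$ whose edges can be partitioned into sets $E_1,\ldots,E_k$ with $E_i\subset G_i$ and $|E_i|=m_i$ for all $i\in[k]$.
\end{corollary}

\textbf{Remark.}
For $k=2$, Diwan and Mubayi~\cite{DM06} conjectured that, apart from a few exceptions, even the positions of the two colors can be prescribed (see also~\cite{LMT22}). Corollary~\ref{CORO:counts} prescribes only their numbers.

\subsection{Vertex-disjoint cliques}
Moon~\cite{Moon68} showed that, for $s$ up to a small multiple of $n$ and under a divisibility condition, the largest $n$-vertex graph without $s+1$ disjoint copies of $K_r$ is the join of $K_s$ and $T(n-s,r-1)$. The rainbow version in~\cite{HLLYZ23} takes each of the $s+1$ cliques from its own graph. For large $r$, we can take each \emph{edge} from its own graph.

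\begin{theorem}\label{THM:disjoint}
Let $r\ge1000$, $n\ge r$, and $0\le s\le\frac{n}{9r^4}$ be integers. Suppose that $\mathcal G_1,\ldots,\mathcal G_{s+1}$ are systems of $\binom r2$ graphs on the same $n$ vertices, and that every graph $G$ in these systems satisfies
\begin{align*}
|G|>\binom n2-\binom{n-s}2+t(n-s,r-1).
\end{align*}
Then there are $s+1$ vertex-disjoint copies of $K_r$ such that the $b$-th copy is rainbow in $\mathcal G_b$ for every $b\in[s+1]$.
\end{theorem}

The bound is best possible, as one sees by taking every graph to be the same copy of the join of $K_s$ and $T(n-s,r-1)$.

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:average}}\label{SEC:main}
\subsection{Preparations}
The smoothness that we need is contained in the following fact.

\begin{fact}\label{FACT:smooth}
For all integers $N\ge0$ and $1\le p\le q$, we have
\begin{align*}
f(N+1)-f(N)=\left\lfloor\frac Nq\right\rfloor,\qquad
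f(N)\le\frac{N^2}{2q},\qquad\text{and}\qquad
f(N+p)-f(N)\le\frac{pN}{q}.
\end{align*}
\end{fact}
\begin{proof}
The graph $T(N+1,q)$ arises from $T(N,q)$ by adding a vertex to a smallest part. This gives the first statement, and the second follows by summation. For the third, write $N=aq+b$ with $0\le b<q$. Then
\begin{align*}
f(N+p)-f(N)=pa+\max\{0,\,b+p-q\}\le pa+\frac{pb}{q}=\frac{pN}{q},
\end{align*}
where the inequality follows from $(q-b)(q-p)\ge0$.
\end{proof}

\subsection{Proofs of Theorems~\ref{THM:main} and~\ref{THM:average}}
\begin{proof}[Proof of Theorem~\ref{THM:average}]
Let $V$ be the vertex set, and suppose that there is no rainbow $K_r$. By~\ref{it:sum}, we have $\mu(V)\le hf(n)$. If $V$ contains no near-clique, then equality holds in Theorem~\ref{THM:no-near}, and we are done. So assume that $V$ contains a near-clique. We will show that $\mu(V)>hf(n)$, which is a contradiction.

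Starting from $V$, and as long as the current set contains a near-clique, delete a vertex provided by Theorem~\ref{THM:bounded}. The process stops at a set $U$ of some size $M<n$ with no near-clique. Write $x_+:=\max\{x,0\}$. By Theorems~\ref{THM:no-near} and~\ref{THM:bounded},
\begin{align*}
\mu(V)\ge hf(M)+\sum_{N=M+1}^n\frac{1.7h}{r}\left(N-\frac{2n}9\right)_+.
\end{align*}
By Fact~\ref{FACT:smooth}, we have $f(n)-f(M)\le\sum_{N=M+1}^n\frac{N-1}{q}$. Therefore
\begin{align}\label{equ:tail}
\frac{\mu(V)}{h}-f(n)\ge\sum_{N=M+1}^ng(N),
\quad\text{where}\quad
g(x):=\frac{1.7}{r}\left(x-\frac{2n}9\right)_+-\frac{x-1}{q}.
\end{align}
Comparing sums with integrals gives
\begin{align}\label{equ:full}
\sum_{N=1}^ng(N)\ge\frac{n^2}{2}\left(\frac{1.7}{r}\cdot\frac{49}{81}-\frac1q\right)
>\frac{n^2}{2}\left(\frac{1.02}{r}-\frac1q\right)>0.
\end{align}

The function $g$ is convex and $g(1)=0$. If $g(M+1)>0$, then every term of the sum in~\eqref{equ:tail} is positive. If $g(M+1)\le0$, then $g\le0$ on $[1,M+1]$, so the sum in~\eqref{equ:tail} is at least the sum in~\eqref{equ:full}. In both cases $\mu(V)>hf(n)$.
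\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Each $G_i$ misses at most $f(n)\le n^2/(2q)\le2^{-10}n^2$ pairs. So both assumptions of Theorem~\ref{THM:average} hold, and the first assertion follows. Since $T(n,q)$ is $K_r$-free, we get $\exrb(n,K_r)=t(n,q)$. The value of $\delta_r$ follows because $t(n,q)\le\frac{q-1}{2q}n^2$ for all $n$, with equality when $q\mid n$.
\end{proof}

\section{Proofs of Theorems~\ref{THM:no-near} and~\ref{THM:bounded}}\label{SEC:near}
\subsection{Preliminaries}
Throughout this section, $(G_1,\ldots,G_h)$ is a system on $V$. An \textbf{obstruction} is a pair $(A,C)$ of nonempty sets $A\subset\binom V2$ and $C\subset[h]$ such that
\begin{align*}
|A|+|C|=h+1\qquad\text{and}\qquad A\cap G_i=\emptyset\quad\text{for all } i\in C.
\end{align*}
In an obstruction, every $e\in A$ satisfies $\mu(e)\ge|C|$, and hence lies in at most $|A|-1$ graphs.

\begin{fact}\label{FACT:Hall}
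If an $r$-set $Q$ spans no rainbow $K_r$, then there is an obstruction $(A,C)$ with $A\subset\binom Q2$.
\end{fact}
\begin{proof}
By Hall's Theorem, some nonempty $A\subset\binom Q2$ meets at most $|A|-1$ of the graphs. Let $C$ consist of $h+1-|A|$ of the other colors.
\end{proof}

The next lemma shows that a near-clique can fail to be rainbow only because it almost entirely lacks a few colors.

\begin{lemma}\label{LEMMA:near}
Let $Q$ be a near-clique. Then $\mu(Q)<hr/2$. Moreover, every obstruction $(A,C)$ with $A\subset\binom Q2$ satisfies $|C|<r$, and hence $|A|>h-r$.
\end{lemma}
\begin{proof}
Let $v_1,\ldots,v_r$ be a greedy ordering of $Q$. Then $\mu(Q)<\sum_{j=1}^qjh/q=hr/2$.

Let $a:=|A|$, and suppose first that $a\le h/2$. Every $e\in A$ has $\mu(e)\ge h+1-a>h/2$. So each vertex $v_{j+1}$ is joined to earlier vertices by at most one pair of $A$. Such a pair can exist only if $jh/q\ge h+1-a$, that is, only if
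\begin{align*}
q-j\le\frac{2(a-1)}{r}.
\end{align*}
If $a=1$, then $j=q$ and $\mu(e)=h$, which contradicts the strict inequality in Definition~\ref{DEF:near}. If $a\ge2$, then the number of such $j$ is at most $1+\lfloor2(a-1)/r\rfloor\le a-1$, which contradicts $|A|=a$.

Hence $|A|>h/2$. Since $|A||C|\le\mu(Q)<hr/2$, we obtain $|C|<r$.
\end{proof}

We will repair a near-clique by replacing a few of its vertices with a set that contains every color many times. Let
\begin{align*}
m:=\lceil\sqrt r\,\rceil\qquad\text{and}\qquad\ell:=2m.
\end{align*}
Since $r\ge1000$, we have
\begin{align}\label{equ:constants}
m\ge32,\qquad\ell\le0.066r,\qquad1.96r\le\binom\ell2\le2.2r,\qquad\text{and}\qquad h\ge499r.
\end{align}
Call a pair $e$ \textbf{weak} if $\mu(e)>0.99h$. A \textbf{seed} is a set $X$ of $\ell$ vertices that contains no weak pair and in which every $G_i$ has more than $\frac12\binom\ell2$ edges.

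\begin{lemma}\label{LEMMA:repair}
Let $Q$ be a near-clique, and let $X$ be a seed disjoint from $Q$. If $\mu(x,Q)\le1.98h$ for all $x\in X$, then $Q\cup X$ contains a rainbow $K_r$.
\end{lemma}
\begin{proof}
Each $x\in X$ forms a weak pair with at most one vertex of $Q$. Choose an $\ell$-set $T\subset Q$ containing all these vertices, and let $Q':=(Q\setminus T)\cup X$. Then $|Q'|=r$, and every weak pair in $Q'$ lies inside $Q$.

Suppose that $Q'$ spans no rainbow $K_r$. By Fact~\ref{FACT:Hall}, there is an obstruction $(A,C)$ with $A\subset\binom{Q'}2$. Let $A':=A\setminus\binom X2$. By Lemma~\ref{LEMMA:near} and~\eqref{equ:constants},
\begin{align}\label{equ:product}
|A'|\ge|A|-2.2r\qquad\text{and}\qquad
|A'||C|\le\mu(Q)+\sum_{x\in X}\mu(x,Q)<\frac{hr}{2}+2\ell h<0.64hr.
\end{align}

Suppose first that $|A|\le h/2$. Then $|C|>h/2$, so~\eqref{equ:product} gives $|A'|<1.28r$ and $|A|<3.5r<h/100$. Every pair of $A$ lies in fewer than $|A|$ graphs, and is therefore weak. Thus $A\subset\binom Q2$, which contradicts Lemma~\ref{LEMMA:near}.

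Hence $|A|>h/2$. Then $|A'|>0.49h$, and~\eqref{equ:product} gives $|C|<1.31r$. This in turn gives
\begin{align*}
|A'|\ge h-|C|-2.2r>0.99h,
\end{align*}
and a second use of~\eqref{equ:product} yields $|C|<0.65r$. So exactly $h-|A|=|C|-1<0.65r$ pairs of $Q'$ lie outside $A$. However, for any $i\in C$, the graph $G_i$ has more than $0.98r$ edges inside $X$, and none of them belongs to $A$. This is a contradiction.
\end{proof}

\subsection{Proofs of Theorems~\ref{THM:no-near} and~\ref{THM:bounded}}
The first proof is a weighted form of Tur\'an's original induction~\cite{Turan41}.

\begin{proof}[Proof of Theorem~\ref{THM:no-near}]
We use induction on $N:=|U|$. If $N\le q$, then $f(N)=0$ and both assertions are clear. Suppose that $N>q$.

Let $S$ be the vertex set of any greedy sequence in $U$ that cannot be extended within $U$, and let $p:=|S|$. Since $U$ has no near-clique, $1\le p\le q$. Every $v\in U\setminus S$ satisfies $\mu(v,S)\ge ph/q$, and this inequality is strict if $p<q$. By the induction hypothesis and Fact~\ref{FACT:smooth},
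\begin{align*}
\mu(U)\ge\mu(S)+\frac{ph(N-p)}{q}+hf(N-p)\ge\mu(S)+hf(N).
\end{align*}
This proves the inequality.

Now suppose that $\mu(U)=hf(N)$. Then every set $S$ as above satisfies
\begin{align}\label{equ:equality}
|S|=q,\qquad\mu(S)=0,\qquad\text{and}\qquad\mu(v,S)=h\quad\text{for all } v\in U\setminus S.
\end{align}
Fix one such $S$. Given $v\in U\setminus S$, choose $u\in S$ with $\mu(uv)\ge h/q$. Then $\mu(v,S\setminus\{u\})\le(q-1)h/q$. So the vertices of $S\setminus\{u\}$, followed by $v$, form a greedy sequence of length $q$. It cannot be extended, so~\eqref{equ:equality} applies to it and gives $\mu(v,S\setminus\{u\})=0$.

We may therefore partition $U$ into sets $U_u$, for $u\in S$, so that $u\in U_u$ and $\mu(v,S\setminus\{u\})=0$ for all $v\in U_u$. If two vertices $v,v'\in U_u$ had $\mu(vv')<h$, then the vertices of $S\setminus\{u\}$, followed by $v$ and $v'$, would form a greedy sequence of length $r$. Hence each $U_u$ is independent in every $G_i$.

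So all the graphs $G_i[U]$ are subgraphs of one complete $q$-partite graph $K$. Their sizes add up to $h\cdot t(N,q)$. Therefore $K$ is balanced and all of them are equal to $K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:bounded}]
Let $Q\subset U$ be a near-clique. It spans no rainbow $K_r$, so by Fact~\ref{FACT:Hall} and Lemma~\ref{LEMMA:near}, some $G_i$ misses more than $h-r$ pairs. Hence $n^2>2^{10}(h-r)=512r(r-3)$, which gives $n>22r$. In particular, $r+\ell\le n/18$.

Let $\Delta:=\max_{v\in U}\mu(v,U)$, and suppose for a contradiction that
\begin{align}\label{equ:Delta}
\Delta<\frac{1.7h}{r}\left(|U|-\frac{2n}9\right).
\end{align}
Define
\begin{align*}
J:=\{x\in U\setminus Q\colon\mu(x,Q)\le1.98h\}.
\end{align*}
By Lemma~\ref{LEMMA:repair}, it suffices to find a seed in $J$.

Choose $x_1,\ldots,x_\ell$ one at a time. The vertex $x_j$ is chosen uniformly at random among the vertices of $J\setminus\{x_1,\ldots,x_{j-1}\}$ that form no weak pair with any of $x_1,\ldots,x_{j-1}$.

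\begin{claim}\label{CLAIM:choices}
At every step there are at least $n/6$ choices.
\end{claim}
\begin{proof}
Since $\sum_{x\in U\setminus Q}\mu(x,Q)\le r\Delta$, we have $|J|\ge|U|-r-\frac{r\Delta}{1.98h}$. Each vertex of $U$ lies in at most $\frac{\Delta}{0.99h}$ weak pairs inside $U$. So the number of choices is at least
\begin{align*}
|U|-r-\ell-\frac{(r+2\ell)\Delta}{1.98h}
\ge|U|-\frac{n}{18}-\left(|U|-\frac{2n}9\right)=\frac n6.
\end{align*}
Here we used~\eqref{equ:Delta}, together with $1.7(r+2\ell)\le1.7\cdot1.132r<1.98r$.
\end{proof}

By construction, $X:=\{x_1,\ldots,x_\ell\}$ is an $\ell$-subset of $J$ with no weak pair.

\begin{claim}\label{CLAIM:colors}
With positive probability, every $G_i$ has more than $\frac12\binom\ell2$ edges inside $X$.
\end{claim}
\begin{proof}
By Claim~\ref{CLAIM:choices}, given any past, the next vertex takes any prescribed value with probability at most $6/n$. Hence any $2k$ of the variables $x_j$ take prescribed values with probability at most $(6/n)^{2k}$.

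Fix a color $i$ and $k$ disjoint pairs of indices from $[\ell]$. The probability that all $k$ corresponding pairs of vertices are missing from $G_i$ is at most
\begin{align*}
\left(2\cdot2^{-10}n^2\cdot\frac{36}{n^2}\right)^k=\left(\frac9{128}\right)^k.
\end{align*}
Decompose $\binom{[\ell]}2$ into $\ell-1$ perfect matchings, each with $m$ pairs. For a fixed color $i$ and a fixed matching, the probability that $G_i$ misses at least $m/2$ of the corresponding pairs is at most
\begin{align*}
2^m\left(\frac9{128}\right)^{m/2}=\left(\frac9{32}\right)^{m/2}<3^{-m/2}.
\end{align*}
There are $h(\ell-1)\le m^5$ choices of a color and a matching. We have $m^5\,3^{-m/2}<1$ for all $m\ge32$, because $2^{25}<3^{16}$ and the expression is decreasing in this range. So with positive probability, every $G_i$ contains more than half of the pairs of every matching.
\end{proof}

Thus $J$ contains a seed, and Lemma~\ref{LEMMA:repair} gives a rainbow $K_r$. This contradiction proves Theorem~\ref{THM:bounded}.
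\end{proof}

\section{Proof of Theorem~\ref{THM:disjoint}}\label{SEC:disjoint}
We split the vertices according to their degrees, as in the proof of the rainbow theorem of~\cite{HLLYZ23}. The required boundedness comes from Theorem~\ref{THM:average} and duplication of vertices in the manner of Zykov~\cite{Zykov49}. Note that if a system on $N\ge r$ vertices satisfies~\ref{it:each} and has total missing weight strictly less than $hf(N)$, then Theorem~\ref{THM:average} gives a rainbow $K_r$.

\begin{proof}[Proof of Theorem~\ref{THM:disjoint}]
The case $s=0$ follows from Theorem~\ref{THM:main}, so let $s\ge1$. Let $V$ be the vertex set, and write $\mu_b$ for the function $\mu$ of the system $\mathcal G_b$. Every graph misses fewer than $f(n-s)$ pairs, so
\begin{align*}
\mu_b(V)<hf(n-s)\quad\text{for all } b\in[s+1].
\end{align*}
Call a vertex $v$ \textbf{$b$-heavy} if
\begin{align*}
\mu_b(v,V)\le\left(1-\frac1{2r}\right)\frac{hn}{q}.
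\end{align*}

\begin{claim}\label{CLAIM:heavy}
Suppose that $v$ is $b$-heavy and that $B\subset V\setminus\{v\}$ has at most $rs$ vertices. Then $V\setminus B$ contains a copy of $K_r$ that is rainbow in $\mathcal G_b$.
\end{claim}
\begin{proof}
Let $z:=6r^2s$. Delete $B$ from $\mathcal G_b$ and add $z$ new copies of $v$. In each graph, every copy has the same neighbors as $v$, and no two of these $z+1$ vertices are adjacent. Let $W$ be the new vertex set, let $N:=|W|\ge n$, and let $\mu'$ be the function $\mu$ of the new system. Then
\begin{align*}
\frac{\mu'(W)}{h}<f(n-s)+\frac zq\left(\left(1-\frac1{2r}\right)n+\frac{q(z+1)}2\right).
\end{align*}
On the other hand, Fact~\ref{FACT:smooth} gives
\begin{align*}
f(N)-f(n-s)\ge(z-rs)\frac{n-s-q}{q}\ge\frac zq\left(\left(1-\frac1{6r}\right)n-s-q\right).
\end{align*}
Since $\frac n{3r}\ge3r^3s\ge s+q+\frac{q(z+1)}2$, it follows that $\mu'(W)<hf(N)$.

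As $z\le N/r^2$, each graph of the new system misses at most
\begin{align*}
f(n)+zN\le\left(\frac1{2q}+\frac1{r^2}\right)N^2\le2^{-10}N^2
\end{align*}
pairs. So the new system has a rainbow $K_r$ by Theorem~\ref{THM:average}. This clique contains at most one vertex among $v$ and its copies, and we may replace that vertex by $v$.
\end{proof}

Let $k$ be the largest integer for which there are distinct vertices $v_1,\ldots,v_k$ and distinct indices $b_1,\ldots,b_k$ such that each $v_j$ is $b_j$-heavy. After relabeling the systems, assume that $b_j=j$. Let $L:=\{v_1,\ldots,v_k\}$. By the maximality of $k$, no vertex outside $L$ is $b$-heavy for any $b>k$.

We first choose disjoint cliques in $V\setminus L$ for $b=k+1,\ldots,s+1$, in this order. When we reach $b$, we have chosen $i:=b-k-1\le s-k$ cliques. Let $B$ be the union of these cliques and $L$, so that $|B|=k+ri\le rs$. None of the $ri$ vertices of $B\setminus L$ is $b$-heavy, and $r^2i\le n/q$. Hence
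\begin{align*}
\mu_b(V\setminus B)\le\mu_b(V)-ri\left(1-\frac1{2r}\right)\frac{hn}{q}+h\binom{ri}2\le\mu_b(V)-hin.
\end{align*}
Since $|B|-s\le qi$, Fact~\ref{FACT:smooth} gives $f(n-s)-f(n-|B|)\le in$. Therefore
\begin{align*}
\mu_b(V\setminus B)<hf(n-|B|).
\end{align*}
Also, each graph misses at most $n^2/(2q)\le2^{-10}(n-|B|)^2$ pairs. So by Theorem~\ref{THM:average}, the set $V\setminus B$ contains a copy of $K_r$ that is rainbow in $\mathcal G_b$.

Finally, we treat $b=1,\ldots,k$, in this order. Let $B$ consist of all cliques chosen so far, together with $v_{b+1},\ldots,v_k$. Then $v_b\notin B$ and $|B|\le rs$. So Claim~\ref{CLAIM:heavy} provides the clique for $\mathcal G_b$ inside $V\setminus B$. This completes the proof.
\end{proof}

\section{Concluding remarks}
Problem~\ref{PROB:main} remains open for $4\le r<1000$. More careful estimates should lower the bound on $r$. However, the exchange in Lemma~\ref{LEMMA:repair} needs a seed that is small compared with $r$, so the smallest cases seem to require a different argument.

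\begin{problem}
Is it true that $\exrb(n,K_r)=t(n,r-1)$ for every $r\ge4$ and all sufficiently large $n$?
\end{problem}

It would also be interesting to find the exact trade-off between the two assumptions of Theorem~\ref{THM:average}. The inequality below is asymptotically tight both for $\binom r2$ identical Tur\'an graphs and for $\binom r2-1$ complete graphs together with an empty graph.

\begin{problem}
Let $r\ge4$. Does every $n$-vertex system of $\binom r2$ graphs with no rainbow $K_r$ satisfy
\begin{align*}
\sum_i|G_i|+\frac{r-1}{2}\min_i|G_i|\le\left(\frac{r^2-1}{2}+o(1)\right)t(n,r-1)\,?
\end{align*}
\end{problem}

Finally, a large chromatic number alone does not make the rainbow and ordinary thresholds agree, even asymptotically. Let $r\ge3$, and let $F$ be the complete $r$-partite graph with two vertices in each part. Start with $|F|$ identical copies of $T(n,r-1)$. Choose $|F|$ disjoint sets of linear size in the first part, and make the $i$-th set a clique in $G_i$ only. Every graph now has $t(n,r-1)+\Omega(n^2)$ edges.

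In any copy of $F$ in the union of these graphs, at least two parts of $F$ lie entirely in the first part of $T(n,r-1)$. They span a $4$-cycle, whose edges all belong to one and the same $G_i$ and to no other graph. So there is no rainbow $F$. This suggests the following problem.

\begin{problem}
Characterize the graphs $F$ with $\exrb(n,F)=t(n,\chi(F)-1)+o(n^2)$.
\end{problem}

\end{document}
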